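\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Erd\H os--Szekeres problem for lines in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-flats in $\R^d$ is in \emph{convex position} if some $d$-polytope meets each of them in a $k$-dimensional face. B\'ar\'any, Kalai, and P\'or proved that every sufficiently large family of $k$-flats in general position has $n$ members in convex position. We determine, up to a constant factor in the exponent, how large the family must be in the case of lines in $\R^3$: the answer is $2^{\Theta(n)}$. This contrasts with the theorem of Pohoata and Zakharov that $2^{o(n)}$ points suffice in $\R^3$. It follows that, outside the plane, lines in $\R^3$ are the only flats for which the growth is exponential.

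We also give lower bounds for all $d$ and $k$. At least $2^{n^{1/(d-1)-o(1)}}$ flats are needed in every case, and at least $2^{n^{1/(d-2)-o(1)}}$ if $d$ and $k$ are both odd.
\end{abstract}

\section{Introduction}

A finite set of points in $\R^d$ is in \emph{convex position} if it is the vertex set of a polytope. It is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. For $d\ge2$, let $e_d(n)$ be the least $N$ such that among any $N$ points in general position in $\R^d$ one can find $n$ in convex position. Erd\H os and Szekeres \cite{ES1,ES2} showed that $2^{n-2}<e_2(n)\le 4^n$, and Suk \cite{Suk} proved that $e_2(n)=2^{n+o(n)}$. His error term was reduced by Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT}, and recently further in \cite{HSS,poly}. Already in three dimensions, far fewer points suffice.

\begin{theorem}[Pohoata--Zakharov \cite{PZ}]\label{pz}
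For every fixed $d\ge3$, we have $e_d(n)=2^{o(n)}$.
\end{theorem}

K\'arolyi and Valtr \cite{KV} proved that $e_d(n)\ge 2^{c_dn^{1/(d-1)}}$ for some $c_d>0$, and F\"uredi conjectured that $1/(d-1)$ is the right exponent. See also \cite{high} for recent work on $e_d(n)$.

\paragraph{Flats in convex position.}
Let $d\ge2$ and $0\le k\le d-1$. Following B\'ar\'any, Kalai, and P\'or \cite{BKP}, we say that a family of $k$-flats in $\R^d$ is in \emph{convex position} if there is a $d$-dimensional polytope whose intersection with each of the flats is one of its $k$-dimensional faces. Thus, lines in $\R^3$ are in convex position if they are spanned by edges of a single polytope.

A real $(d-k)\times(k+1)$ matrix $M$ defines the $k$-flat
\[
U(M)=\{(z,M\hat z): z\in\R^k\},\qquad\text{where }\hat z=(1,z)\in\R^{k+1}.
\]
We say that a family of $k$-flats is in \emph{general position} if, in suitable affine coordinates, it has the form $U(M_1),\dots,U(M_N)$, where the first columns of the matrices $M_i$ are in general position in $\R^{d-k}$ and their first rows are in general position in $\R^{k+1}$. The columns describe a section of the family and the rows describe a projection. Our constructions survive all small perturbations, so our lower bounds also hold under any stricter notion of genericity.

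Let $e_{d,k}(n)$ be the least $N$ such that among any $N$ $k$-flats in general position in $\R^d$ one can find $n$ in convex position. In particular, $e_{d,0}(n)=e_d(n)$. Lines in the plane were studied by B\'ar\'any, Rold\'an-Pensado, and T\'oth \cite{BRT}, who showed that $e_{2,1}(n)=4^{n+o(n)}$. The general case is due to B\'ar\'any, Kalai, and P\'or.

\begin{theorem}[B\'ar\'any--Kalai--P\'or \cite{BKP}]\label{bkp}
The number $e_{d,k}(n)$ is finite for all $d$, $k$, and $n$.
\end{theorem}

For $k\le d-2$, it is enough to intersect the family with a $(d-k)$-flat, and this gives $e_{d,k}(n)\le e_{d-k}(n)$. The argument ignores the freedom to choose the faces anywhere along the flats, and it leaves the true rate of growth open. We are not aware of any earlier superpolynomial lower bound for $1\le k\le d-2$. It does not help to erect parallel lines over an extremal planar point set, because any finite family of parallel lines can be put in convex position by an arbitrarily small tilt (Remark~\ref{tilt}).

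The first case that involves neither points nor hyperplanes is that of lines in $\R^3$. In view of Theorem~\ref{pz}, one might expect subexponential growth here too. Our main result shows that the growth is exponential.

\begin{theorem}\label{main}
For every $L\ge1$, there are $2^L$ pairwise skew lines in general position in $\R^3$, no $8L+1$ of which are in convex position. Consequently, for $n\ge9$ we have
\[
2^{\lfloor (n-1)/8\rfloor}<e_{3,1}(n)\le 2^{n+o(n)}.
\]
\end{theorem}

\begin{remark}\label{tangent}
The proof gives slightly more: no convex body is tangent to $8L+1$ of these lines. Here a line is \emph{tangent} to a body if it meets the body but not its interior.
\end{remark}

As in the construction of K\'arolyi and Valtr \cite{KV}, we double a configuration repeatedly, using displacements of rapidly decreasing size. Each line in convex position comes with two parameters, a point on it and a supporting plane through it, and a direct count of their possible values only gives a bound of about $L^2$. To remove one parameter, we take our lines from the Hopf fibration of $\R^3$ by skew lines (see, e.g., \cite{OT}). Both parameters then become angles, and we show that their sum alone nearly determines the line.

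\paragraph{Higher dimensions.}
The same construction applies to flats of any dimension, and one parameter can be removed whenever a complex structure is available.

\begin{theorem}\label{higher}
For all fixed $d\ge2$ and $0\le k\le d-1$, we have
\[
e_{d,k}(n)\ge 2^{n^{1/(d-1)-o(1)}}.
\]
If $d$ and $k$ are both odd, then
\[
e_{d,k}(n)\ge 2^{n^{1/(d-2)-o(1)}}.
\]
\end{theorem}

Using projections as well as sections, we get $e_{d,k}(n)\le e_m(2n-1)$, where $m=\max\{k+1,d-k\}$; see Proposition~\ref{upper}. We have $m\ge3$ unless $d=2$ or $(d,k)=(3,1)$. Hence Theorems~\ref{pz} and~\ref{main}, together with the planar results, tell us exactly when the growth is exponential.

\begin{cor}\label{dichotomy}
We have $e_{d,k}(n)=2^{\Theta(n)}$ if $d=2$ or $(d,k)=(3,1)$. In all other cases, $e_{d,k}(n)=2^{o(n)}$.
\end{cor}

For odd $d$ and $k\in\{1,d-2\}$, the bounds read
\[
2^{n^{1/(d-2)-o(1)}}\le e_{d,k}(n)\le e_{d-1}(2n-1).
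\]
So the exponent $1/(d-2)$ is best possible, provided that the exponent of K\'arolyi and Valtr is the right one for points in $\R^{d-1}$. We do not determine the exponent in the remaining cases, or the best constant in Theorem~\ref{main}.

\medskip

Section~2 contains the upper bounds and the doubling construction. We prove Theorem~\ref{main} in Section~3 and Theorem~\ref{higher} in Section~4.

\section{Auxiliary results}

We first express convex position by a system of bilinear inequalities (Observation~\ref{criterion}). We then construct families for which these inequalities involve only a short list of prescribed matrices (Lemma~\ref{doubling}).

\paragraph{Points and supporting hyperplanes.}
The affine functions on $\R^k\times\R^{d-k}$ that vanish on $U(M)$ are precisely the functions $(z,w)\mapsto\ip{f}{w-M\hat z}$ with $f\in\R^{d-k}$.

\begin{obs}\label{criterion}
Let $n\ge2$. Distinct flats $U(M_1),\dots,U(M_n)$ are in convex position if and only if there are $z_i\in\R^k$ and $f_i\in\R^{d-k}$, for $1\le i\le n$, such that
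\begin{equation}\label{eq:criterion}
\ip{f_i}{(M_j-M_i)\hat z_j}>0\qquad\text{for all } i\ne j.
\end{equation}
\end{obs}

\begin{proof}
Condition \eqref{eq:criterion} says that there are points $q_i\in U(M_i)$ and affine functions $h_i$ vanishing on $U(M_i)$ such that $h_i(q_j)>0$ for $i\ne j$.

Suppose that a polytope $P$ meets each $U(M_i)$ in a $k$-dimensional face $F_i$. Take $q_i$ in the relative interior of $F_i$, and take $h_i$ nonnegative on $P$ and vanishing on $P$ exactly along $F_i$. Then $h_i$ vanishes on $U(M_i)$. For $j\ne i$, the faces $F_i$ and $F_j$ are distinct and have the same dimension, so $q_j\notin F_i$ and $h_i(q_j)>0$.

Conversely, suppose that $q_i$ and $h_i$ are given. Choose a $k$-simplex $F_i\subset U(M_i)$ around $q_i$, so small that $h_j>0$ on $F_i$ for all $j\ne i$. All the functions $h_i$ are positive at the centroid of $q_1,\dots,q_n$, and hence on a small $d$-simplex $F_0$ around it. The convex hull of $F_0\cup F_1\cup\dots\cup F_n$ is a $d$-polytope that meets $U(M_i)$ in its face $F_i$.
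\end{proof}

The first inequality below is the section argument mentioned in the Introduction, and the second is its dual.

\begin{prop}\label{upper}
If $k\le d-2$, then $e_{d,k}(n)\le e_{d-k}(n)$. If $k\ge1$, then $e_{d,k}(n)\le e_{k+1}(2n-1)$.
\end{prop}

\begin{proof}
Suppose that the first columns $c_1,\dots,c_n$ of $n$ of the matrices are in convex position. Choose $f_i$ with $\ip{f_i}{c_j-c_i}>0$ for all $j\ne i$, and put $z_i=0$. Then \eqref{eq:criterion} holds.

Now suppose that the first rows $r_1,\dots,r_{2n-1}$ of $2n-1$ of the matrices are in convex position. For each $j$, the vectors $q$ with $\ip{r_j-r_i}{q}>0$ for all $i\ne j$ form a nonempty open cone. It therefore contains a vector of the form $\pm\hat z_j$. For some $n$ of the indices $j$, the same sign $\sigma$ can be used. These indices satisfy \eqref{eq:criterion} with $f_i=(\sigma,0,\dots,0)$.
\end{proof}

\begin{remark}\label{tilt}
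Let $(a_i,b_i)$ be finitely many points in the plane with distinct first coordinates, and consider the lines $\{(z,a_i,b_i+\varepsilon a_iz):z\in\R\}$. For $\varepsilon=0$, they are the parallel lines through the given points. For $\varepsilon\ne0$, put $z_i=Ta_i/\varepsilon$ and $f_i=(-Ta_i,1)$. The left-hand side of \eqref{eq:criterion} becomes $T(a_j-a_i)^2+b_j-b_i$, which is positive for large $T$. So the tilted lines are all in convex position, whatever the original points were.
\end{remark}

\paragraph{Repeated doubling.}
For distinct strings $x,y\in\{0,1\}^L$, let $v(x,y)$ denote the first position in which they differ.

\begin{lemma}\label{doubling}
Let $D_1,\dots,D_L$ be real $(d-k)\times(k+1)$ matrices, and let $\gamma>0$. There is a family of $2^L$ $k$-flats $U_x$, $x\in\{0,1\}^L$, in general position in $\R^d$, with the following property. If $|X|\ge2$ and the flats $U_x$, $x\in X$, are in convex position, then there are unit vectors $f_x\in\R^{d-k}$ and $p_x\in\R^{k+1}$, $x\in X$, such that for all distinct $x,y\in X$, the closed interval with endpoints
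\begin{equation}\label{eq:two}
\ip{f_x}{D_vp_y}\quad\text{and}\quad\ip{f_y}{D_vp_x},\qquad\text{where }v=v(x,y),
\end{equation}
intersects $[-\gamma,\gamma]$.
\end{lemma}

\begin{proof}
Put $M_x=\sum_{v=1}^Lx_v\eta^vD_v$. If $\eta>0$ is small enough, then in the operator norm we have
\begin{equation}\label{eq:close}
\bigl\|\eta^{-v}(M_y-M_x)-D_v\bigr\|<\gamma
\quad\text{whenever }v(x,y)=v,\ x_v=0,\ y_v=1.
\end{equation}
This is an open condition on the matrices $M_x$. After a small perturbation, we may therefore assume that the flats $U_x=U(M_x)$ are in general position and that \eqref{eq:close} still holds.

Suppose that the flats indexed by $X$ are in convex position. Take $f_x$ and $z_x$ from Observation~\ref{criterion}, scale $f_x$ to unit length, and put $p_x=\hat z_x/|\hat z_x|$. Let $v=v(x,y)$, and name the two strings so that $x_v=0$ and $y_v=1$. We have
\[
\ip{f_x}{(M_y-M_x)p_y}\ge0\ge\ip{f_y}{(M_y-M_x)p_x}.
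\]
By \eqref{eq:close}, it follows that $\ip{f_x}{D_vp_y}\ge-\gamma$ and $\ip{f_y}{D_vp_x}\le\gamma$. Hence the two numbers cannot lie on the same side of $[-\gamma,\gamma]$.
\end{proof}

Only the weak form of \eqref{eq:criterion}, with $f_i\ne0$, was used here. This form also holds for flats tangent to a convex body, since each of them lies in a supporting hyperplane of the body. This will justify Remark~\ref{tangent}.

\paragraph{Combs.}
A sequence of distinct strings $x_1,\dots,x_{t+1}\in\{0,1\}^L$ is a \emph{comb} with \emph{levels} $v_1<\dots<v_t$ if $v(x_a,x_b)=v_a$ for all $a<b$. Interchanging the last two strings gives a comb with the same levels.

\begin{obs}\label{comb}
For $t\ge1$, every set of more than $2^{t-1}$ strings contains a comb with $t$ levels.
\end{obs}

\begin{proof}
The case $t=1$ is clear. For $t>1$, split the set according to the first position in which its strings do not all agree. By induction, the larger part contains a comb with $t-1$ levels. Put any string of the other part in front of it.
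\end{proof}

\section{Proof of Theorem \ref{main}}

The upper bound follows from Proposition~\ref{upper} and the estimate $e_2(n)\le2^{n+o(n)}$ of \cite{Suk,HMPT}. It remains to construct the lines.

Let $D_v$ be the rotation of $\R^2$ through the angle $\theta_v=\pi v/L$, for $1\le v\le L$. Choose $\beta>0$ so small that
\begin{equation}\label{eq:beta}
(8L+1)\left(\frac\pi L-4\beta\right)>8\pi,
\end{equation}
and apply Lemma~\ref{doubling} with $d=3$, $k=1$, and $\gamma=\sin\beta<1$. By \eqref{eq:close}, the matrix $M_y-M_x$ is invertible for all $x\ne y$, so the resulting lines are pairwise skew. (Before the perturbation, they have the form $\{(z,\alpha(1+iz)):z\in\R\}\subset\R\times\C$ with $\alpha\in\C$. These are fibers of the Hopf fibration.)

Assume for contradiction that a set $X$ of $8L+1$ strings indexes lines in convex position. Write the unit vectors given by Lemma~\ref{doubling} as $f_x=(\cos\psi_x,\sin\psi_x)$ and $p_x=(\cos\varphi_x,\sin\varphi_x)$, so that
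\[
\ip{f_x}{D_vp_y}=\cos(\theta_v+\varphi_y-\psi_x).
\]

\paragraph{Sums and differences of angles.}
For $x\in X$, define
\[
s_x=\varphi_x+\psi_x,\qquad t_x=\varphi_x-\psi_x,
\]
and regard $s_x$ as a point of the circle $\R/2\pi\mathbb Z$. In this section, $\|\alpha\|$ denotes the distance from a real number $\alpha$ to the nearest multiple of $2\pi$. For distinct $x,y\in X$, put
\[
T(x,y)=2\theta_{v(x,y)}+t_x+t_y-\pi.
\]

\begin{obs}\label{pair}
For all distinct $x,y\in X$, we have $\|T(x,y)\|\le\|s_x-s_y\|+2\beta$.
\end{obs}

\begin{proof}
Let $v=v(x,y)$, $A=\theta_v+\varphi_y-\psi_x$, and $B=\theta_v+\varphi_x-\psi_y$. Then
\[
A-B=s_y-s_x\qquad\text{and}\qquad A+B=T(x,y)+\pi.
\]
Adding a multiple of $2\pi$ to $\psi_y$ changes neither side of the claimed inequality, so we may assume that $|A-B|=\|s_x-s_y\|$.

The two numbers in \eqref{eq:two} are $\cos A$ and $\cos B$. By the intermediate value theorem, there is a number $C$ between $A$ and $B$ with $|\cos C|\le\sin\beta$, that is, with $\|2C-\pi\|\le2\beta$. Since $|A+B-2C|\le|A-B|$, the claim follows.
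\end{proof}

The unknown numbers $t_x$ cancel when we go around a comb with three levels. This forces the points $s_x$ to be spread out.

\begin{obs}\label{five}
If an arc of length $\lambda$ contains $s_x$ for five distinct strings $x\in X$, then $\lambda\ge\pi/L-4\beta$.
\end{obs}

\begin{proof}
By Observation~\ref{comb}, four of the five strings form a comb $x_1,x_2,x_3,x_4$, with levels $a<b<c$, say. There are three closed tours through four labelled points on a segment of length $\lambda$, and at least two of them have length at most $2\lambda$. The tours $x_1x_2x_3x_4$ and $x_1x_2x_4x_3$ are different. So, after interchanging $x_3$ and $x_4$ if necessary, we have
\[
\|s_{x_1}-s_{x_2}\|+\|s_{x_2}-s_{x_3}\|+\|s_{x_3}-s_{x_4}\|+\|s_{x_4}-s_{x_1}\|\le2\lambda.
\]
As $v(x_1,x_2)=v(x_4,x_1)=a$, $v(x_2,x_3)=b$, and $v(x_3,x_4)=c$, we also have
\[
T(x_1,x_2)-T(x_2,x_3)+T(x_3,x_4)-T(x_4,x_1)=2\theta_c-2\theta_b.
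\]
The right-hand side equals $2\pi(c-b)/L$, where $1\le c-b\le L-1$. By Observation~\ref{pair}, we obtain
\[
\frac{2\pi}L\le\|2\theta_c-2\theta_b\|\le2\lambda+8\beta.\qedhere
\]
\end{proof}

\paragraph{Completing the proof.}
List the $8L+1$ points $s_x$ in cyclic order, breaking ties arbitrarily. For each of them, consider the arc that leads from it to the fourth point after it. Every gap between consecutive points belongs to exactly four of these arcs, so their total length is $8\pi$. By Observation~\ref{five}, each arc has length at least $\pi/L-4\beta$. This contradicts \eqref{eq:beta}.

Hence no $8L+1$ of the $2^L$ lines are in convex position. Taking $L=\lfloor(n-1)/8\rfloor$ gives the lower bound on $e_{3,1}(n)$. \qed

\section{Proof of Theorem \ref{higher}}

Fix $0<\varepsilon<1$, and let $L$ be large. Implied constants may depend on $d$ and $\varepsilon$. We refer to the two assertions of the theorem as the \emph{real case} and the \emph{complex case}.

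In the real case, let $\mathcal D$ be the space of all linear maps $\R^{k+1}\to\R^{d-k}$. In the complex case, $k+1$ and $d-k$ are even. We identify $\R^{k+1}$ with $\C^{(k+1)/2}$ and $\R^{d-k}$ with $\C^{(d-k)/2}$, and we let $\mathcal D$ be the space of complex linear maps. Then $\ip{f}{Dp}=\re(f^*Dp)$.

\paragraph{Well-spread matrices.}
The following lemma replaces the equally spaced rotations of Section~3. Put
\[
\tau=L^{-1-\varepsilon}\qquad\text{and}\qquad C=\lceil2d/\varepsilon\rceil.
\]

\begin{lemma}\label{spread}
There are $D_1,\dots,D_L\in\mathcal D$ of operator norm at most $1$ such that, for any two unit vectors $f\in\R^{d-k}$ and $p\in\R^{k+1}$, at most $C$ indices $v$ satisfy $|\ip{f}{D_vp}|\le\tau$.
\end{lemma}

\begin{proof}
Give $\mathcal D$ the Euclidean norm $(\sum|D_{ij}|^2)^{1/2}$, with real or complex entries as appropriate. This norm is at least the operator norm. Choose $D_1,\dots,D_L$ independently and uniformly from its unit ball. For unit vectors $f$ and $p$, the linear functional $D\mapsto\ip{f}{Dp}$ has norm $1$, so $|\ip{f}{D_vp}|\le3\tau$ holds with probability $O(\tau)$.

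There is a set of $O(\tau^{-(d-1)})=O(L^{2d})$ pairs of unit vectors that approximates every pair in $S^{d-k-1}\times S^k$ within $\tau$ in each component. If the conclusion fails for some pair, then a pair $(f,p)$ from this set satisfies $|\ip{f}{D_vp}|\le3\tau$ for $C+1$ indices $v$. The probability of this event is at most
\[
O(L^{2d})\cdot L^{C+1}\cdot O(\tau)^{C+1}=O\bigl(L^{2d-\varepsilon(C+1)}\bigr)=o(1).\qedhere
\]
\end{proof}

Put $\delta=L^{-1-2\varepsilon}/9$, and apply Lemma~\ref{doubling} to these matrices with $\gamma=\delta$. Let $X$ index a subfamily in convex position with $|X|\ge2$, and let $f_x,p_x$ be the corresponding unit vectors. We will show that
\begin{equation}\label{eq:goal}
|X|=O(\delta^{-m})=O\bigl(L^{(1+2\varepsilon)m}\bigr),
\end{equation}
where $m=d-1$ in the real case and $m=d-2$ in the complex case. This implies that $\log_2e_{d,k}(n)=\Omega\bigl(n^{1/((1+2\varepsilon)m)}\bigr)$. Since $\varepsilon$ is arbitrary, the theorem will follow.

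\paragraph{The real case.}
Choose $O(\delta^{-(d-1)})$ pairs of unit vectors so that each $x\in X$ can be assigned to one of them, $(f,p)$, with $|f_x-f|\le\delta$ and $|p_x-p|\le\delta$. Suppose that $x\ne y$ are assigned to the same pair $(f,p)$, and let $v=v(x,y)$. Both numbers in \eqref{eq:two} are within $2\delta$ of $\ip{f}{D_vp}$. Therefore,
\[
|\ip{f}{D_vp}|\le3\delta\le\tau.
\]
By Lemma~\ref{spread}, the strings assigned to $(f,p)$ contain no comb with $C+1$ levels. By Observation~\ref{comb}, there are at most $2^C$ of them. This proves \eqref{eq:goal}.

\paragraph{The complex case.}
For each $x\in X$, choose an angle $\varphi_x$ such that the first complex coordinate of $e^{-i\varphi_x}p_x$ is real. The pair $(e^{i\varphi_x}f_x,\,e^{-i\varphi_x}p_x)$ then lies in a fixed copy of $S^{d-k-1}\times S^{k-1}$, which has dimension $d-2$. Hence there are $O(\delta^{-(d-2)})$ pairs of unit vectors such that each $x\in X$ can be assigned to one of them, $(f,p)$, with
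\[
|f_x-e^{-i\varphi_x}f|\le\delta\qquad\text{and}\qquad|p_x-e^{i\varphi_x}p|\le\delta.
\]
Fix such a pair $(f,p)$, and let $Y$ be the set of strings assigned to it. To prove \eqref{eq:goal}, it is enough to show that $|Y|=O(1)$.

Put $\zeta_v=f^*D_vp$, so that $|\zeta_v|\le1$. For distinct $x,y\in Y$ and $v=v(x,y)$, both numbers in \eqref{eq:two} are within $2\delta$ of the same number $\re(e^{i(\varphi_x+\varphi_y)}\zeta_v)$. This is where the complex structure is used. It follows that
\begin{equation}\label{eq:complex}
\bigl|\re\bigl(e^{i(\varphi_x+\varphi_y)}\zeta_{v(x,y)}\bigr)\bigr|\le3\delta
\qquad\text{for all distinct }x,y\in Y.
\end{equation}

Let $J=\lceil2/\varepsilon\rceil$, and divide the indices $v$ into $J+1$ classes. For $0\le j<J$, class $j$ consists of those with $L^{-(j+1)\varepsilon}<|\zeta_v|\le L^{-j\varepsilon}$. Class $J$ consists of the remaining ones, for which $|\zeta_v|\le L^{-2}\le\tau$. By Lemma~\ref{spread}, class $J$ has at most $C$ members.

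\begin{obs}\label{class}
A comb in $Y$ has at most $C+1$ levels in each class.
\end{obs}

\begin{proof}
Let $x_1,\dots,x_{t+1}$ be a comb in $Y$ with levels $v_1<\dots<v_t$, and consider a class $j<J$ that contains at least one of them. Let $v_a$ be the first level in this class, and let $v_b$ be any later one. Write $\varphi=\varphi_{x_{t+1}}$ and $\Delta=\varphi-\varphi_{x_b}$.

Since $v(x_a,x_b)=v(x_a,x_{t+1})=v_a$, inequality \eqref{eq:complex} shows that the numbers
\[
\xi=e^{i(\varphi_{x_a}+\varphi_{x_b})}\zeta_{v_a}\qquad\text{and}\qquad\xi'=e^{i\Delta}\xi
\]
both have real part at most $3\delta$ in absolute value. Thus,
\[
|\zeta_{v_a}|^2\,|\sin\Delta|=|\im(\xi'\bar\xi)|\le|\zeta_{v_a}|\bigl(|\re\xi|+|\re\xi'|\bigr)\le6\delta|\zeta_{v_a}|.
\]
Next, $v(x_b,x_{t+1})=v_b$, so the number $\omega=e^{i(\varphi_{x_b}+\varphi)}\zeta_{v_b}$ satisfies $|\re\omega|\le3\delta$. As $v_a$ and $v_b$ belong to the same class, we have $|\zeta_{v_b}|\le L^\varepsilon|\zeta_{v_a}|$. Combining these estimates, we get
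\begin{align*}
\bigl|\ip{f}{D_{v_b}(e^{2i\varphi}p)}\bigr|=|\re(e^{i\Delta}\omega)|
&\le|\re\omega|+|\sin\Delta|\,|\zeta_{v_b}|\\
&\le3\delta+6\delta L^\varepsilon\le\tau.
\end{align*}
The unit vectors $f$ and $e^{2i\varphi}p$ do not depend on $b$. By Lemma~\ref{spread}, there are at most $C$ choices for $b$.
\end{proof}

Consequently, every comb in $Y$ has at most $(J+1)(C+1)$ levels, and Observation~\ref{comb} gives $|Y|\le2^{(J+1)(C+1)}=O(1)$. This proves \eqref{eq:goal} in the complex case and completes the proof of Theorem~\ref{higher}. \qed

\end{document}
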